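\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathrm{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cG}{\mathcal{G}_n}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}

\title{A short proof of asymptotic normality for spline estimators in generalized additive partial linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the limit theorem on which Zhang and Liang (2011) based focused model selection and model averaging in generalized additive partial linear models (GAPLMs). The spline quasi-likelihood fit is compared directly with a weighted least squares fit, and the distance between the two is bounded through the diagonal of the hat matrix. Only means and variances are computed. No empirical process theory, exponential inequality or preliminary convergence rate is needed. The printed statement requires correction in a weight, a projection and a sign, as we show by example. The corrected theorem is proved for every submodel under local misspecification, for canonical and noncanonical links, and for the whole original range of the number of knots.
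\end{abstract}

\section{Introduction}

In a generalized additive model, a known function of the mean response is a sum of unknown univariate functions [Hastie and Tibshirani (1990)]. A generalized additive partial linear model (GAPLM) takes some of these functions to be linear, and their coefficients are usually the quantities of interest. If the remaining functions are replaced by polynomial splines, as in Stone (1986), the model can be fitted as a generalized linear model. The number of regressors then grows with the sample size $n$, so classical theory does not apply to the fitted coefficients.

Zhang and Liang (2011), hereafter ZL, extended to GAPLMs the focused information criterion (FIC) of Claeskens and Hjort (2003) and the frequentist model averaging (FMA) of Hjort and Claeskens (2003). Both extensions rest on their Theorem~1, a linear expansion of the spline estimator in a submodel that omits coefficients of order $n^{-1/2}$. The number of knots may be as large as $o(n^{1/3})$. Their proof has five lemmas: a maximal inequality, a bracketing entropy bound, a limit theorem for an auxiliary estimator, a convergence rate derived from Bernstein's inequality, and an equicontinuity statement.

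The closest other work is Wang, Liu, Liang and Carroll (2011). They obtained asymptotic normality in the correctly specified model along similar lines, with $o(n^{1/4})$ knots and with smoothness assumptions on the additive projection of the linear covariates. Liu, H\"ardle and Zhang (2017) considered canonical links with dependent data, and Zhang et al.\ (2026) considered exponential families with one smooth component and many linear ones.

Our proof does not begin by locating the estimator. We write down a weighted least squares fit and evaluate the quasi-score there. By concavity, the size of this score bounds the distance to the estimator. Since the least squares fit is linear in the errors, a variance calculation shows that the score is small (Lemma~\ref{lem:compare}). What remains is a problem in linear regression (Lemma~\ref{lem:design}). The only results we quote are Jackson's theorem for splines, the law of large numbers and Lindeberg's central limit theorem.

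The ingredients have precedents. Expansions of $M$-estimators governed by the diagonal of the hat matrix go back to Huber (1973), Yohai and Maronna (1979) and Mammen (1989). Bounding the distance to an $M$-estimator by the gradient at a trial point is a standard device, developed systematically by Kuchibhotla (2018). His one-step expansions use a modulus of continuity for the Hessian, which the conditions of ZL do not supply for noncanonical links. For those links we use the leave-two-out identity that Chen, Syrgkanis and Austern (2022) call double centering. The regression calculations are of the kind found in Donald and Newey (1994) and Newey (1997). Our contribution is to combine these ideas into one finite-sample inequality that yields the whole theorem.

Theorem 1 of ZL is not true exactly as printed. The weight $\rho_1$ in the information matrix must be $\rho_2$, the conditional mean of the linear covariates must be their projection on additive functions, and the sign of the score must be reversed. The correct weight and projection already appear in Wang et al.\ (2011). We prove the corrected theorem under a subset of the conditions of ZL, after making two tacit requirements explicit. The spline degree must be large enough for the assumed smoothness, and, for the normal limit only, the squared errors must be uniformly integrable in $n$.

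Section~\ref{sec:model} describes the model, states the theorem and explains the corrections. Section~\ref{sec:fic} records the consequences for FIC and FMA, and Section~\ref{sec:disc} comments on the scope of the argument. The Appendix contains the conditions and all proofs.

\section{Model framework and estimation}\label{sec:model}

Let $Y$ be a response and $\bT=(\bX^\T,\bZ^\T)^\T$ a covariate vector, with $\bX\in[0,1]^p$ and $\bZ\in\mathbb R^d$. For a known link $g$ and a known positive function $V$, the GAPLM specifies
\begin{equation}\label{eq:model}
g\{E(Y|\bT)\}=m_0(\bT)=\eta_0(\bX)+\bZ^\T\beta_0,\qquad
\operatorname{var}(Y|\bT)=V\{E(Y|\bT)\},
\end{equation}
where $\eta_0(\bx)=\sum_{\alpha=1}^p\eta_{0,\alpha}(x_\alpha)$. Put $\varepsilon=Y-E(Y|\bT)$. We observe $n$ independent copies $(Y_i,\bT_i)$ of $(Y,\bT)$.

The first $d_c$ coordinates of $\bZ$ belong to every submodel, and the other $d_u=d-d_c$ are optional. In the local misspecification framework,
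\[
\beta_0=\beta_*+\delta_*/\sqrt n,\qquad
\beta_*=\binom{\beta_{c,0}}{0},\qquad \delta_*=\binom{0}{\delta},
\]
where $\beta_{c,0}\in\mathbb R^{d_c}$, $\delta\in\mathbb R^{d_u}$, the function $\eta_0$ and the law of $\bT$ do not depend on $n$. The matrix $\Pi_S$ selects the coordinates retained in submodel $S$, so that $\Pi_S^\T\Pi_S\beta_*=\beta_*$.

Let $\mathcal S_n$ be the space of splines of degree $\varrho\ge1$ on $[0,1]$ with $J=J_n$ equally spaced interior knots. Let $\cG$ consist of the sums $\sum_\alpha\eta_\alpha(x_\alpha)$ with $\eta_\alpha\in\mathcal S_n$. The estimator $(\widehat\eta_S,\widehat\beta_S)$ maximizes
\begin{equation}\label{eq:ql}
\sum_{i=1}^nQ\bigl[g^{-1}\{\eta(\bX_i)+(\Pi_S\bZ_i)^\T\beta_S\},Y_i\bigr]
\end{equation}
over $\eta\in\cG$ and $\beta_S$, where $\partial Q(u,y)/\partial u=(y-u)/V(u)$.

For $l=1,2$, put $\rho_l(m)=\{(g^{-1})'(m)\}^l/V\{g^{-1}(m)\}$, and define the weights
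\[
w=\rho_2\{m_0(\bT)\},\qquad w_*=\rho_2\{\eta_0(\bX)+\bZ^\T\beta_*\}.
\]
Let $\mathcal A$ be the $L^2$ closure of the continuous additive functions of $\bX$, constants included. Let $\Gamma(\bX)$ be the coordinatewise projection of $\bZ$ on $\mathcal A$ for the inner product $E(w_*\varphi_1\varphi_2)$. Finally, set
\begin{equation}\label{eq:defs}
\psi=\bZ-\Gamma(\bX),\qquad \bD=E(w_*\psi\psi^\T),\qquad
\bG_n=\frac1{\sqrt n}\sum_{i=1}^n\varepsilon_i\rho_1\{m_0(\bT_i)\}\psi_i .
\end{equation}
A subscript $i$ denotes evaluation at the $i$th observation.

\begin{theorem}\label{th1}
Assume the local misspecification framework and the conditions in Appendix~\ref{app:cond}. Then, for every submodel $S$,
\begin{equation}\label{eq:main}
\sqrt n(\widehat\beta_S-\Pi_S\beta_*)
=(\Pi_S\bD\Pi_S^\T)^{-1}\Pi_S(\bG_n+\bD\delta_*)+o_p(1).
\end{equation}
If $\varepsilon^2$ is uniformly integrable in $n$, then $\bG_n\dto\bG\sim N(0,\bD)$. Consequently, jointly over all submodels,
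\[
\sqrt n(\widehat\beta_S-\Pi_S\beta_*)\dto(\Pi_S\bD\Pi_S^\T)^{-1}\Pi_S(\bG+\bD\delta_*).
\]
\end{theorem}

\begin{remark}\label{re:false}
ZL define $\Gamma(\bX)=E(\rho_1\bZ|\bX)/E(\rho_1|\bX)$, $\bD=E(\rho_1\psi\psi^\T)$ and $\Sigma=E(\rho_1^2\varepsilon^2\psi\psi^\T)$, with $\rho_1$ evaluated at $m_0(\bT)$. They state (\ref{eq:main}) with $-\bG_n$ in place of $\bG_n$, and with $\bG\sim N(0,\Sigma)$. One example shows that all three changes are necessary.

Take $p=2$, $d=d_c=1$, $\eta_0=0$, $V\equiv1$ and $g^{-1}(m)=\theta m$ with $\theta>0$. Let $\bX$ be uniform on the square, $W$ a symmetric random sign and $\varepsilon$ standard normal, all independent. Put
\[
Z=3\tau(2X_1-1)(2X_2-1)+W .
\]
This is a Gaussian linear model with a bounded, nondegenerate design. The printed definitions give $\psi=W$, $\bD=\theta$ and $\Sigma=\theta^2$, and hence limiting variance $1$. However, $Z$ is orthogonal to every additive function, so the true limiting variance is $1/\{\theta^2(1+\tau^2)\}$. The choice $(\theta,\tau)=(2,0)$ refutes the printed weight, and $(1,1)$ refutes the printed projection. For $(1,0)$ the two sets of definitions agree, and the leading term is $+\bG_n$.

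The sign does not affect the limit law. In particular, Theorem~\ref{th1} returns the printed law when the link is the identity and $p=1$.
\end{remark}

\begin{remark}\label{re:ui}
Uniform integrability holds if the law of $\varepsilon$ does not depend on $n$, if $Y$ is bounded, or if some moment of $\varepsilon$ of order greater than two is bounded. ZL do not say how the law of $\varepsilon$ may vary with $n$, but some restriction is unavoidable. If, in Remark~\ref{re:false}, $\varepsilon$ equals $\pm n$ with probability $1/(2n^2)$ each and is zero otherwise, then $\operatorname{var}(\varepsilon)=1$ while $\Pr(\bG_n=0)\to1$.
\end{remark}

\begin{remark}
By (\ref{eq:model}), the matrix $\Sigma$ formed with the corrected $\psi$ equals $E(w\psi\psi^\T)$ and tends to $\bD$. One may also follow ZL in evaluating all weights at $m_0$, that is, use $w$ in place of $w_*$. This changes $\Gamma$ by the $w$-weighted projection on $\mathcal A$ of $(1-w_*/w)\psi$, which tends to zero in $L^2$ by (\ref{eq:w}) below. Thus $\bD$ changes by $o(1)$ and $\bG_n$ by $o_p(1)$, and (\ref{eq:main}) is unaffected.
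\end{remark}

\section{Focused information criterion and frequentist model averaging}\label{sec:fic}

Theorems 2 and 3 of ZL inherit the corrections above. We state them for completeness. Throughout this section, all assumptions of Theorem~\ref{th1} are in force, including uniform integrability.

\subsection{Focused information criterion}

Let the focus parameter be $\mu_0=\mu(\beta_0)$, where $\mu$ is continuously differentiable near $\beta_*$ and has gradient $\mu_\beta$ at $\beta_*$. Submodel $S$ estimates it by $\widehat\mu_S=\mu(\Pi_S^\T\widehat\beta_S)$. Put $\bR_S=\Pi_S^\T(\Pi_S\bD\Pi_S^\T)^{-1}\Pi_S$.

\begin{theorem}\label{th2}
For every submodel $S$,
\begin{align*}
\sqrt n(\widehat\mu_S-\mu_0)&=\mu_\beta^\T\{\bR_S\bG_n+(\bR_S\bD-I)\delta_*\}+o_p(1)\\
&\dto\Lambda_S=\mu_\beta^\T\{\bR_S\bG+(\bR_S\bD-I)\delta_*\}.
\end{align*}
\end{theorem}

The limiting risk is therefore $E\Lambda_S^2=\mu_\beta^\T\bR_S\mu_\beta+\{\mu_\beta^\T(\bR_S\bD-I)\delta_*\}^2$. The FIC of ZL keeps its form, with $\bD$ taken from (\ref{eq:defs}) and $\Sigma=\bD$.

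\subsection{Frequentist model averaging}

Let $\widehat\delta$ be $\sqrt n$ times the last $d_u$ coordinates of the full-model estimator. Consider $\widehat\mu=\sum_S\omega(S|\widehat\delta)\widehat\mu_S$, where the weights are nonnegative and sum to one. Put $M(\cdot)=\sum_S\omega(S|\cdot)\bR_S\bD$ and $\Delta=\delta+[0,I]\bD^{-1}\bG$.

\begin{theorem}\label{th3}
If the weight functions are continuous outside a Lebesgue null set, then
\begin{align*}
\sqrt n(\widehat\mu-\mu_0)
&=\mu_\beta^\T\Bigl[\bD^{-1}\bG_n+\{M(\widehat\delta)-I\}\binom{0}{\widehat\delta}\Bigr]+o_p(1)\\
&\dto\mu_\beta^\T\Bigl[\bD^{-1}\bG+\{M(\Delta)-I\}\binom{0}{\Delta}\Bigr].
\end{align*}
\end{theorem}

\section{Discussion}\label{sec:disc}

The two sides of the condition on the knots have separate roles. The bound $nJ^{-2\upsilon}\to0$ removes the approximation bias, and the bound $J^3/n\to0$ removes the quadratic remainder of the score. No smoothness of $\Gamma$ is used, and $\bZ$ and $\varepsilon$ need only second moments.

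The global curvature condition (C2) of ZL excludes logistic and Poisson regression. When $\bZ$ is bounded, the proof covers these models too. Indeed, suppose that $\rho_1\equiv1$ and that $g^{-1}$ is twice continuously differentiable with positive derivative. All values of $m_0$ lie in a fixed compact interval. Enlarge this interval by one unit on each side, and continue $g^{-1}$ linearly outside it, keeping $\rho_1\equiv1$. The modified score satisfies (C2). By (\ref{eq:f4}) and (\ref{eq:close}), its fitted values differ from the $m_0(\bT_i)$ by $o_p(1)$, uniformly in $i$. With probability tending to one they therefore solve the original score equations, and by strict concavity they are the original fit. We do not treat the logistic model with unbounded $\bZ$, which lies outside the conditions of ZL as well.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}

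We write $\|\cdot\|$ for the Euclidean norm of a vector or the Frobenius norm of a matrix, and $\|\cdot\|_4$, $\|\cdot\|_\infty$ for the $\ell^4$ and $\ell^\infty$ norms of a vector. The positive constants $c$ and $C$ do not depend on $n$. Put
\[
q_1(m,y)=\{y-g^{-1}(m)\}\rho_1(m),\qquad
q_2(m,y)=\{y-g^{-1}(m)\}\rho_1'(m)-\rho_2(m).
\]
These are the first two derivatives of $Q\{g^{-1}(m),y\}$ in $m$.

\subsection{Conditions}\label{app:cond}

We keep the labels of ZL. Their conditions (C3) and (C7) are not needed.
\begin{itemize}
\item[(C1)] Each $\eta_{0,\alpha}$ has an $r$th derivative that is H\"older of order $\nu\in(0,1]$, where $\upsilon=r+\nu>1.5$ and $r\le\varrho$.
\item[(C2)] $-C_q\le q_2(m,y)\le-c_q<0$ for all real $m$ and all possible responses $y$.
\item[(C4)] $\bX$ has a density on $[0,1]^p$ that lies between two positive constants.
\item[(C5)] $E\|\bZ\|^2<\infty$.
\item[(C6)] $nJ^{-2\upsilon}\to0$ and $J^3/n\to0$.
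\item[(C8)] $|\rho_1(m_0)|\le C$, and $|\rho_1(m_0+t)-\rho_1(m_0)|\le C|t|$ for $|t|\le c$, where $m_0=m_0(\bT)$.
\item[(C9)] $\bD$ is invertible.
\item[(C10)] The two bounds in (C8) also hold for $(g^{-1})'$.
\item[(C11)] $E(\varepsilon^2|\bT)\le C$.
\end{itemize}

Note that $w=-E\{q_2(m_0,Y)|\bT\}$. Also, $\rho_2=\rho_1\cdot(g^{-1})'$ is Lipschitz at $m_0$ by (C8) and (C10), and $\bZ^\T\delta_*/\sqrt n\to0$. Hence
\begin{equation}\label{eq:w}
c_q\le w,w_*\le C_q,\qquad w\to w_*\quad\text{almost surely}.
\end{equation}

Apart from $r\le\varrho$, which ZL use without mention in their spline approximation bound, our conditions follow from theirs. Their (C5) makes $E(w\bZ\bZ^\T)$ finite, which gives ours. Their (C9) prevents any nontrivial linear combination of $\bZ$ from being a function of $\bX$, which gives ours. The first bound in their (C10) is printed for $g$ rather than $g^{-1}$, but the bound we need holds in any case, since $\{(g^{-1})'(m_0)\}^2=wE(\varepsilon^2|\bT)$.

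We quote Jackson's theorem for splines [de Boor (2001), Chapter XII, page 149]. If $0\le j\le\varrho$ and $\varphi\in C^j[0,1]$, then the uniform distance from $\varphi$ to $\mathcal S_n$ is at most $CJ^{-j}$ times the modulus of continuity of $\varphi^{(j)}$ at $1/J$. Taking $j=r$, and then $j=0$, gives $\widetilde\eta\in\cG$ and a vector $\Gamma_n$ with coordinates in $\cG$ such that
\begin{equation}\label{eq:approx}
\sup_{\bx}|\widetilde\eta(\bx)-\eta_0(\bx)|\le CJ^{-\upsilon},\qquad
E\|\Gamma_n(\bX)-\Gamma(\bX)\|^2\to0 .
\end{equation}

\subsection{Technical lemmas}

The first lemma compares the solution $\widehat f$ of a monotone estimating equation with the solution $f$ of its linearization. For functions $s_1,\dots,s_n$ on $\mathbb R$ and $x\in\mathbb R^n$, write $s(x)$ for the vector with coordinates $s_i(x_i)$.

\begin{lemma}\label{lem:compare}
Let $s_1,\dots,s_n$ be independent random differentiable functions, and put $e_i=s_i(0)$ and $\bar s_i(t)=Es_i(t)$. Suppose that, for some $K\ge1$ and all $i$ and $t$,
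\begin{equation}\label{eq:hyp}
-K\le s_i'(t)\le-1/K,\qquad |\bar s_i(t)+t|\le Kt^2,\qquad Ee_i^2\le K .
\end{equation}
Let $H$ be a nonrandom orthogonal projection matrix, let $a$ be a nonrandom vector, and put
\[
f=H(e+a)-a,\qquad \lambda=\Bigl(\sum_iH_{ii}^2\Bigr)^{1/2}.
\]
If $\widehat f+a$ lies in the range of $H$ and $Hs(\widehat f)=0$, then
\[
\|\widehat f-f\|\le K^2\|f\|_4^2+KU,\qquad\text{where}\quad EU^2\le6K^3\lambda(\lambda+\|a\|^2).
\]
\end{lemma}

\begin{proof}
The vector $\widehat f-f$ lies in the range of $H$. By the bound on the slopes,
\[
K^{-1}\|\widehat f-f\|^2\le(\widehat f-f)^\T\{s(f)-s(\widehat f)\}=(\widehat f-f)^\T Hs(f).
\]
Hence $\|\widehat f-f\|\le K\|Hs(f)\|$. Put $u_i=s_i-\bar s_i-e_i$, so that
\[
s(f)=(e-f)+\{\bar s(f)+f\}+u(f).
\]
The first term is annihilated by $H$, and the second has norm at most $K\|f\|_4^2$. The asserted inequality follows with $U=\|Hu(f)\|$.

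It remains to bound $EU^2$. (For a canonical link, $u=0$ in our application, and this part is not needed.) By (\ref{eq:hyp}), $Ee_i=0$. Each $u_i$ is $K$-Lipschitz, vanishes at $0$, and has mean zero at every fixed point. Write $h_i=H_{ii}$ and $a'=(I-H)a$, so that $f=He-a'$. Since $H$ is a projection,
\[
\sum_jH_{ij}^2=h_i,\qquad |H_{ij}|\le(h_i+h_j)/2,\qquad\text{and hence}\quad\sum_{i,j}|H_{ij}|^3\le\lambda^2 .
\]
Remove first one error and then two from the argument of $u_i$:
\[
v_i=u_i(f_i-h_ie_i),\qquad v_{ij}=u_i(f_i-h_ie_i-H_{ij}e_j)\quad(j\ne i).
\]
The Lipschitz property gives $E\|u(f)-v\|^2\le K^3\lambda^2$ and $Ev_i^2\le K^2\{Kh_i+(a_i')^2\}$.

Let $i\ne j$. Both $v_i$ and $v_{ij}$ have mean zero given $(s_k)_{k\ne i}$, whereas $v_{ji}$ is a function of $(s_k)_{k\ne i}$. Thus $Ev_iv_{ji}=Ev_{ij}v_{ji}=0$, and by symmetry $Ev_{ij}v_j=0$. Therefore
\[
|Ev_iv_j|=|E(v_i-v_{ij})(v_j-v_{ji})|\le K^2H_{ij}^2E|e_ie_j|\le K^3H_{ij}^2 .
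\]
Summing, and using $h_i\le\lambda$ and $\|a'\|\le\|a\|$, we obtain
\[
E\|Hv\|^2=\sum_{i,j}H_{ij}Ev_iv_j\le2K^3\lambda^2+K^2\lambda\|a\|^2 .
\]
The bound on $EU^2$ follows from $U^2\le2\|u(f)-v\|^2+2\|Hv\|^2$.
\end{proof}

The second lemma concerns only the covariates. For a scalar or vector function $\varphi$ of $\bT$, let $[\varphi]$ be the array whose $i$th row is $w_i^{1/2}\varphi(\bT_i)^\T$. Let $P$ be the orthogonal projection of $\mathbb R^n$ on $\{[\eta]:\eta\in\cG\}$, and put $\Psi=(I-P)[\bZ]$. The rank of $P$ is at most $CJ$.

\begin{lemma}\label{lem:design}
We have $\max_iP_{ii}=O_p(J/n)$ and $\|\Psi-[\psi]\|^2=o_p(n)$.
\end{lemma}

\begin{proof}
Write $\eta\in\cG$ as $\eta=\kappa+\sum_\alpha\eta_\alpha$, where $\kappa$ is a constant and $\int_0^1\eta_\alpha=0$. Then $\int\eta^2=\kappa^2+\sum_\alpha\int\eta_\alpha^2$. On each knot interval $\eta_\alpha$ is a polynomial of degree at most $\varrho$. Equivalence of norms on such polynomials, after rescaling, gives $\sup\eta_\alpha^2\le CJ\int\eta_\alpha^2$. By (C4) and (\ref{eq:w}),
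\[
\sup\eta^2\le CJ\,E\{w\eta^2(\bX)\}.
\]
Let the vector $b$ be a basis of $\cG$ with $E(wbb^\T)=I$. Applying the last bound to $\eta=b(\bx)^\T b(\cdot)$ shows that $\|b(\bx)\|^2\le CJ$ for every $\bx$. With $B=[b]$, it follows that
\[
E\|n^{-1}B^\T B-I\|^2\le n^{-1}E(w^2\|b\|^4)\le CJ^2/n\to0 .
\]
So, with probability tending to one, $B^\T B\ge nI/2$ and
\begin{equation}\label{eq:P}
\|Px\|^2\le2n^{-1}\|B^\T x\|^2\qquad\text{for all }x\in\mathbb R^n .
\end{equation}
Taking $x$ to be a coordinate vector proves the first claim.

For the second, put $\phi=(w_*/w)\psi$. Since $(I-P)[\Gamma_n]=0$,
\[
\Psi-[\psi]=(I-P)[\Gamma-\Gamma_n]-P[\psi-\phi]-P[\phi].
\]
The first two terms have expected squared norm $o(n)$, by (\ref{eq:approx}), (\ref{eq:w}) and dominated convergence. By the definition of $\psi$, the matrix $B^\T[\phi]=\sum_iw_{*i}b(\bX_i)\psi_i^\T$ is a sum of independent centered terms. Its expected squared norm is thus at most $CnJ$, and (\ref{eq:P}) gives $\|P[\phi]\|^2=O_p(J)=o_p(n)$.
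\end{proof}

\subsection{Proof of Theorem \ref{th1}}

\emph{Step 1: the score equation.} By (C2), the criterion (\ref{eq:ql}) is a strongly concave function of the fitted values, so a maximizer exists. Let $\widehat m=\widehat\eta_S(\bX)+\bZ^\T\Pi_S^\T\widehat\beta_S$. Put $\Psi_S=\Psi\Pi_S^\T$, and let $P_S$ be the projection on its column space. Then $H=P+P_S$ is the projection on $\{[\eta+\bZ^\T\Pi_S^\T\beta_S]:\eta\in\cG,\ \beta_S\text{ arbitrary}\}$. Define
\begin{gather*}
s_i(t)=w_i^{-1/2}q_1\{m_0(\bT_i)+w_i^{-1/2}t,\,Y_i\},\\
\widehat f=[\widehat m-m_0],\qquad a=[\eta_0-\widetilde\eta]+[\bZ]\delta_*/\sqrt n .
\end{gather*}
The score equations read $Hs(\widehat f)=0$. Moreover,
\begin{equation}\label{eq:fa}
\widehat f+a=[\widehat\eta_S-\widetilde\eta]+[\bZ]\Pi_S^\T(\widehat\beta_S-\Pi_S\beta_*)
\end{equation}
lies in the range of $H$.

We apply Lemma~\ref{lem:compare} conditionally on $\bT_1,\dots,\bT_n$. The slope bounds in (\ref{eq:hyp}) follow from (C2) and (\ref{eq:w}). The variance of $e_i=w_i^{-1/2}\rho_1\{m_0(\bT_i)\}\varepsilon_i$ is bounded by (C8) and (C11). For $|t|\le c$, conditions (C8) and (C10) give, uniformly in $\bT$ and $n$,
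\[
E\{q_1(m_0+t,Y)|\bT\}=-\{g^{-1}(m_0+t)-g^{-1}(m_0)\}\rho_1(m_0+t)=-wt+O(t^2).
\]
The same estimate holds for $|t|>c$, because the left side is at most $C_q|t|$ in absolute value. Thus (\ref{eq:hyp}) holds with a fixed $K$.

\medskip
\emph{Step 2: reduction to least squares.} Since $\bZ$ and $\psi$ are square integrable, $\max_i\|\bZ_i\|$ and $\max_i\|\psi_i\|$ are $o_p(\sqrt n)$. By (\ref{eq:approx}) and (C6),
\[
\|[\eta_0-\widetilde\eta]\|=o(1),\qquad\|a\|=O_p(1),\qquad\|a\|_\infty=o_p(1),
\]
and hence $\|a\|_4=o_p(1)$. Lemma~\ref{lem:design}, (\ref{eq:w}) and the law of large numbers give
\begin{equation}\label{eq:D}
n^{-1}\Psi^\T\Psi=\bD+o_p(1).
\end{equation}
Lemma~\ref{lem:design} also shows that the largest row norm of $\Psi$ is $o_p(\sqrt n)$. With (\ref{eq:D}) and (C9), this yields $\max_i(P_S)_{ii}=o_p(1)$. The trace of a projection is its rank, so
\[
\lambda^2\le CJ\max_iP_{ii}+2d\max_i(P_S)_{ii}=o_p(1).
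\]

Any orthogonal projection $L$ satisfies $|(Lx)_i|^2\le L_{ii}\|Lx\|^2$, and therefore
\[
\|Lx\|_4^4\le\|Lx\|^4\max_iL_{ii}.
\]
Take $x=e+a$. The conditional mean of $\|Le\|^2$ is at most $K\operatorname{tr}L$ for $L=P$ and $L=P_S$. So $\|Px\|^2=O_p(J)$ and $\|P_Sx\|^2=O_p(1)$. As $f=Px+P_Sx-a$, we find
\begin{equation}\label{eq:f4}
\|f\|_4\le O_p\{(J^3/n)^{1/4}\}+o_p(1)=o_p(1).
\end{equation}
Lemma~\ref{lem:compare} and the conditional Chebyshev inequality now give
\begin{equation}\label{eq:close}
\|\widehat f-f\|=o_p(1).
\end{equation}

\medskip
\emph{Step 3: the linear coefficients.} By (\ref{eq:close}), $\widehat f+a$ differs from $H(e+a)$ by a vector of norm $o_p(1)$. Multiply (\ref{eq:fa}) by $n^{-1/2}\Psi_S^\T$, whose norm is $O_p(1)$. Since $\Psi^\T P=0$, $\Psi^\T[\bZ]=\Psi^\T\Psi$ and $\Psi_S^\T H=\Psi_S^\T$, we get
\[
\Pi_S(n^{-1}\Psi^\T\Psi)\Pi_S^\T\,\sqrt n(\widehat\beta_S-\Pi_S\beta_*)
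=\Pi_S\,n^{-1/2}\Psi^\T(e+a)+o_p(1).
\]
By the definition of $a$ and (\ref{eq:D}), $n^{-1/2}\Psi^\T a=\bD\delta_*+o_p(1)$. Also,
\[
n^{-1/2}\Psi^\T e-\bG_n=n^{-1/2}(\Psi-[\psi])^\T e,
\]
whose conditional second moment is at most $Kn^{-1}\|\Psi-[\psi]\|^2=o_p(1)$. Together with (\ref{eq:D}), this proves (\ref{eq:main}).

Finally, the summands of $\sqrt n\,\bG_n$ are independent, identically distributed and centered. Their covariance matrix is $E(w\psi\psi^\T)$, which tends to $\bD$. For $\tau,A>0$, condition (C11) gives
\[
E\bigl(\varepsilon^2\|\psi\|^2;\,|\varepsilon|\|\psi\|>\tau\sqrt n\bigr)
\le CE\bigl(\|\psi\|^2;\,\|\psi\|>A\bigr)+A^2E\bigl(\varepsilon^2;\,|\varepsilon|>\tau\sqrt n/A\bigr).
\]
Under uniform integrability, the right side tends to zero as $n\to\infty$ and then $A\to\infty$. Since $\rho_1(m_0)$ is bounded, Lindeberg's condition holds, and $\bG_n\dto N(0,\bD)$. \qed

\subsection{Proof of Theorem \ref{th2}}

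By Theorem~\ref{th1}, $\sqrt n(\Pi_S^\T\widehat\beta_S-\beta_*)=\bR_S(\bG_n+\bD\delta_*)+o_p(1)$, while $\sqrt n(\beta_0-\beta_*)=\delta_*$. Expand $\mu$ to first order at $\beta_*$ and subtract. \qed

\subsection{Proof of Theorem \ref{th3}}

Put $\xi=\bD^{-1}\bG_n+\delta_*$. Theorem~\ref{th1} for the full model gives $\widehat\delta=[0,I]\xi+o_p(1)$. Theorem~\ref{th2} can be written as
\[
\sqrt n(\widehat\mu_S-\mu_0)=\mu_\beta^\T\{\bD^{-1}\bG_n+(\bR_S\bD-I)\xi\}+o_p(1).
\]
Since $\bR_S\bD\Pi_S^\T=\Pi_S^\T$, the matrix $\bR_S\bD-I$ annihilates every vector whose last $d_u$ coordinates vanish. We may therefore replace $\xi$ by $(0,\widehat\delta^\T)^\T$, and averaging over $S$ gives the expansion. The pair $(\bG_n,\widehat\delta)$ converges in distribution to $(\bG,\Delta)$, and $\Delta$ has a density. The continuous mapping theorem gives the limit. \qed

\section*{References}
\begingroup
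\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

\textsc{Chen, Q., Syrgkanis, V.} and \textsc{Austern, M.} (2022). Debiased machine learning without sample-splitting for stable estimators. arXiv:2206.01825.

\textsc{Claeskens, G.} and \textsc{Hjort, N. L.} (2003). The focused information criterion. \emph{J. Amer. Statist. Assoc.} \textbf{98} 900--916.

\textsc{de Boor, C.} (2001). \emph{A Practical Guide to Splines}, revised ed. Springer, New York.

\textsc{Donald, S. G.} and \textsc{Newey, W. K.} (1994). Series estimation of semilinear models. \emph{J. Multivariate Anal.} \textbf{50} 30--40.

\textsc{Hastie, T. J.} and \textsc{Tibshirani, R. J.} (1990). \emph{Generalized Additive Models}. Chapman and Hall, London.

\textsc{Hjort, N. L.} and \textsc{Claeskens, G.} (2003). Frequentist model average estimators. \emph{J. Amer. Statist. Assoc.} \textbf{98} 879--899.

\textsc{Huber, P. J.} (1973). Robust regression: Asymptotics, conjectures and Monte Carlo. \emph{Ann. Statist.} \textbf{1} 799--821.

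\textsc{Kuchibhotla, A. K.} (2018). Deterministic inequalities for smooth M-estimators. arXiv:1809.05172.

\textsc{Liu, R., H\"ardle, W. K.} and \textsc{Zhang, G.} (2017). Statistical inference for generalized additive partially linear models. \emph{J. Multivariate Anal.} \textbf{162} 1--15.

\textsc{Mammen, E.} (1989). Asymptotics with increasing dimension for robust regression with applications to the bootstrap. \emph{Ann. Statist.} \textbf{17} 382--400.

\textsc{Newey, W. K.} (1997). Convergence rates and asymptotic normality for series estimators. \emph{J. Econometrics} \textbf{79} 147--168.

\textsc{Stone, C. J.} (1986). The dimensionality reduction principle for generalized additive models. \emph{Ann. Statist.} \textbf{14} 590--606.

\textsc{Wang, L., Liu, X., Liang, H.} and \textsc{Carroll, R. J.} (2011). Estimation and variable selection for generalized additive partial linear models. \emph{Ann. Statist.} \textbf{39} 1827--1851.

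\textsc{Yohai, V. J.} and \textsc{Maronna, R. A.} (1979). Asymptotic behavior of $M$-estimators for the linear model. \emph{Ann. Statist.} \textbf{7} 258--268.

\textsc{Zhang, X.} and \textsc{Liang, H.} (2011). Focused information criterion and model averaging for generalized additive partial linear models. \emph{Ann. Statist.} \textbf{39} 174--200.

\textsc{Zhang, Y., Ma, Y., Cai, T., He, X.} and \textsc{Guerrier, S.} (2026). Calibrated estimation and inference for semiparametric regression models. arXiv:2605.08656.

\endgroup
\end{document}
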